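\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}

\title{Rigidity and Sharp Stability of the\\ Exponential \emph{Bulk Scale Factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An empty bulk with a flat brane has an exponential scale factor if its metric is assumed to depend on the extra coordinate alone. In this paper we remove that assumption, for both space-like and time-like extra dimensions. We prove that a complete Minkowski brane of pure tension forces the bulk to be exactly the exponentially warped one, throughout any collar in which the metric and its derivatives are uniformly bounded. No symmetry, analyticity, smallness or decay is assumed. If the data on the brane are perturbed by $\delta$, the metric at conformal depth $z$ in a collar of depth $Z$ changes by at most $C\delta^{1-z/Z}$. For a space-like extra dimension this exponent is optimal. The same results hold at a flat conformal boundary, where the null convexity criterion of earlier uniqueness theorems fails. In particular, a vanishing holographic stress tensor forces Poincar\'e anti-de Sitter space.
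\end{abstract}

\section{Introduction and Motivation}

In 1925, Brinkmann found the Einstein spaces which are warped products over a line \cite{Br}. In 1999, Randall and Sundrum (RS) made one of them the basis of brane-world physics \cite{RS}. Its metric is
\begin{equation}\label{RS}
ds^2=e^{2Hy}\eta_{\mu\nu}dx^\mu dx^\nu+\epsilon\,dy^2 ,
\end{equation}
where $\eta$ is the Minkowski metric and the brane lies at $y=0$. The RS model has a space-like extra dimension (\textbf{SLED}, $\epsilon=+1$). A time-like extra dimension (\textbf{TLED}, $\epsilon=-1$) was considered soon afterwards \cite{CK,SS}.

In 2010, Mohsenzadeh and Yusofi interpreted the warp factor as a \emph{bulk scale factor} \cite{MY}. They inserted an unknown function $\tilde a(y)$ in place of $e^{Hy}$, and found from the vacuum equations that it is exponential for SLED. This calculation presupposes that the whole bulk shares the symmetry of the brane. The Birkhoff theorem of Bowcock, Charmousis and Gregory allows time dependence, but still requires a homogeneous and isotropic bulk \cite{BCG}. It is then natural to ask whether the flat brane by itself forces (\ref{RS}).

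The effective equations on the brane cannot decide this, because they do not close \cite{SMS}. One has to continue the metric off a Lorentzian hypersurface, which is an ill-posed problem. Anderson and Tavakol examined it for brane-worlds in 2003 \cite{AT}. They stressed that the available uniqueness theorem needs analyticity and gives no continuous dependence, and that still less is known for a time-like extra dimension.

On the other hand, the same question has been studied at the conformal boundary of anti-de Sitter (AdS) space. Uniqueness was proved for Riemannian metrics by Biquard \cite{Bi}, and for stationary space-times by Chru\'sciel and Delay \cite{CD}. The closest results without symmetry are due to McGill \cite{Mc}, who characterized locally AdS space-times by their boundary data, and to Holzegel and Shao \cite{HS}, who proved a general bulk-boundary uniqueness theorem. Both need a null convexity criterion. On a flat boundary, the criterion of \cite{HS} asks for a function which is positive in a bounded domain, vanishes on its edge, and is strictly convex along null lines. This is impossible at a maximum, so \emph{no} domain of a flat boundary qualifies.

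The obstruction comes from light rays which run parallel to the boundary. Following Alinhac and Baouendi \cite{AB}, Guisset and Shao used such rays to construct counterexamples to uniqueness for linear waves with a potential on planar AdS, over any finite time span \cite{GS}. Also, Holmgren's uniqueness theorem does not extend to general nonlinear systems \cite{Me}. For data on an entire hyperplane there are positive results for constant-coefficient operators. These include the logarithmic convexity method of Agmon and Nirenberg \cite{AN}, and the half-space theorem of Kenig, Ruiz and Sogge \cite{KRS}. They assume integrability, and do not allow the unknown metric to enter the principal part.

In this paper, we treat the full Einstein equation with data on the entire flat brane, or on the entire flat conformal boundary. Assuming only uniform bounds on the metric and its derivatives, we prove
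\[
\text{deviation from (\ref{RS}) at depth } z\ \le\ C\,(\text{deviation of the data})^{1-z/Z}.
\]
So unperturbed data give exactly (\ref{RS}). For this purpose we prove a weighted estimate of Carleman type in the supremum norm. It loses many derivatives, but only a fixed number, independent of the weight. The nonlinear terms are quadratic, so the lost derivatives can be put on one factor, as in Moser's tame estimates \cite{Mo}, while the other factor is absorbed. The use of an exponential weight to obtain a H\"older bound from an a priori bound is classical \cite{Jo,AN}.

The paper is arranged as follows. Section 2 recalls the symmetric solution. In section 3, we derive the evolution of a general bulk, prove the estimate, and show that its exponent is optimal. The last section collects the conclusions.

\section{Scale factor in the symmetric bulk}

Let $\eta$ be a constant non-degenerate metric on $\RR^d$, with $d\ge3$. The physical case is $d=4$ and $\eta=\mathrm{diag}(-1,1,1,1)$, but any signature is allowed. Spheres have positive curvature in our convention. The field equation of the empty bulk is
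\begin{equation}\label{EE}
R_{ab}=\widetilde\Lambda\, g_{ab}.
\end{equation}
Our overall sign of the metric, and hence of $\widetilde\Lambda$, is opposite to that of \cite{MY}. For $ds^2=\tilde a^2(y)\eta_{\mu\nu}dx^\mu dx^\nu+\epsilon\,dy^2$, Eq.~(\ref{EE}) gives
\[
-d\,\frac{\ddot{\tilde a}}{\tilde a}=\epsilon\widetilde\Lambda,\qquad
-\frac{\ddot{\tilde a}}{\tilde a}-(d-1)\frac{\dot{\tilde a}^2}{\tilde a^2}=\epsilon\widetilde\Lambda .
\]
Hence $\dot{\tilde a}/\tilde a$ is a real constant $H$, and
\begin{equation}\label{tune}
\tilde a=\tilde a_0e^{Hy},\qquad \widetilde\Lambda=-\epsilon dH^2 .
\end{equation}
This holds for TLED as well as for SLED. The different coefficient found for TLED in \cite{MY} comes from a sign in Eq.~(18) there, and no harmonic solution exists.

Now consider any solution of (\ref{EE}), written near the brane in Gaussian coordinates as $ds^2=\epsilon\,dy^2+g_{\mu\nu}(y,x)dx^\mu dx^\nu$. We call $y=0$ a \emph{flat brane of pure tension} if it is the whole of $\RR^d$, with
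\begin{equation}\label{pure}
g_{\mu\nu}(0,x)=\eta_{\mu\nu},\qquad K_{\mu\nu}\equiv\tfrac12\partial_yg_{\mu\nu}(0,x)=H\eta_{\mu\nu}.
\end{equation}
The second equation is the junction condition for a $Z_2$-symmetric brane which carries only tension \cite{SMS}. Even if $H$ is allowed to depend on $x$, the Codazzi equation makes it constant, and the Gauss equation gives $\widetilde\Lambda=-\epsilon dH^2$. So we assume this relation from now on.

\section{Evolution of Bulk scale factor without symmetry}

\subsection{The metric and the field equations}

We write the metric on $0<z\le Z$, $x\in\RR^d$ as
\begin{equation}\label{met}
ds^2=\Omega^2(z)\left[\epsilon\,dz^2+\gamma_{\mu\nu}(z,x)dx^\mu dx^\nu\right],\qquad \gamma=\eta+h ,
\end{equation}
and consider two cases together.

\textbf{(B)} \emph{A brane at $z=0$.} Here $\Omega=(1-Hz)^{-1}$, with $HZ<1$, and $\gamma$ is smooth up to $z=0$. This is the Gaussian form with $dy=\Omega\,dz$ and $\Omega=e^{Hy}$. Condition (\ref{pure}) means $h=\partial_zh=0$ at $z=0$. We do not impose it yet.

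\textbf{(C)} \emph{A flat conformal boundary at $z=0$.} Here $H\ne0$, $\Omega=(|H|z)^{-1}$, and $\gamma\to\eta$ as $z\to0$. This is the Fefferman--Graham form \cite{HSS}.

In both cases $h=0$ is the metric (\ref{RS}). A prime denotes $\partial_z$, and $\|f\|_n$ is the supremum over $x\in\RR^d$ of all components of $f$ and of their $x$-derivatives up to order $n$. We call the collar \emph{regular} if $\gamma$ is smooth and, for every $n$,
\begin{equation}\label{reg}
M_n\equiv\sup_{0<z\le Z}\left(\|\gamma\|_n+\|\gamma'\|_n+\|\gamma^{-1}\|_0\right)<\infty .
\end{equation}
This is our only assumption on the bulk besides (\ref{EE}). The $M_n$ may be large. The constants in the proof of the Theorem depend only on $d,\eta,H,Z$ and $M_m$, for an integer $m$ which depends only on $d$.

Put
\[
\omega=\Omega'/\Omega,\qquad S=\tfrac12\gamma^{-1}\gamma',\qquad \vartheta=\tr S ,
\]
so that $\omega'=\omega^2=H^2\Omega^2$. The $zz$, $z\mu$ and $\mu\nu$ components of (\ref{EE}) are
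\begin{gather}
(\Omega\vartheta)'=-\Omega\tr S^2,\label{E1}\\
D_\nu S^\nu{}_\mu=\partial_\mu\vartheta,\label{E2}\\
\gamma''+(d-1)\omega\gamma'+2\omega\vartheta\gamma+\vartheta\gamma'-\gamma'\gamma^{-1}\gamma'=2\epsilon\,\mathrm{Ric}[\gamma],\label{E3}
\end{gather}
where $D$ and $\mathrm{Ric}[\gamma]$ belong to $\gamma(z,\cdot)$. The trace of (\ref{E3}), together with (\ref{E1}), gives
\begin{equation}\label{E4}
2(d-1)\omega\vartheta+\vartheta^2-\tr S^2=\epsilon R[\gamma].
\end{equation}
We define the unknown
\[
w=h\quad\text{in case (B)},\qquad w=z^{-d}h\quad\text{in case (C)}.
\]
In case (C), the next lemma is a uniform version of the partial Fefferman--Graham expansion \cite{Sh}.

\begin{lemma}\label{L1}
In a regular collar, $w$, $w'$ and $w''$ are bounded in every norm $\|\cdot\|_n$, uniformly in $z$. In case (C), also $w'(0)=0$.
\end{lemma}

\begin{proof}
Case (B) follows from (\ref{reg}) and (\ref{E3}). In case (C) we have $\omega=-1/z$, and the symbol $O$ will refer to every norm $\|\cdot\|_n$.

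Suppose $h'=O(z^{k-1})$ for some integer $1\le k\le d$. This is true for $k=1$. Then $h$ and $\mathrm{Ric}[\gamma]$ are $O(z^k)$. With $l=\min(k,2k-2)$, Eq.~(\ref{E4}) gives $\omega\vartheta=O(z^l)$, and then (\ref{E3}) gives
\[
(z^{1-d}h')'=O(z^{l+1-d}).
\]
We integrate this downwards from $Z$. If $k\le d-2$, we use $l\ge k-1$ and obtain $h'=O(z^k)$. If $k=d-1$, then $l=d-1$, and we again obtain $h'=O(z^k)$. So we reach $k=d$, at a cost of two $x$-derivatives per step.

For $k=d$, the tensor $p=z^{1-d}h'$ is bounded and $p'=O(z)$. From $w(z)=\int_0^1t^{d-1}p(tz)\,dt$ we get $w=O(1)$ and $w'=O(z)$. Finally, $p'=(d+1)w'+zw''$ gives $w''=O(1)$.
\end{proof}

In case (C), the tensor $T=w(0)$ is the holographic stress tensor, up to a constant factor \cite{HSS}. We set
\begin{equation}\label{delta}
U_n(z)=\|w(z)\|_n+\|w'(z)\|_n,\qquad r=d^2+7d+5,\qquad \delta=U_{r+2}(0).
\end{equation}
Thus $\delta$ measures the failure of (\ref{pure}) in case (B), and $\delta=\|T\|_{r+2}$ in case (C). We have not tried to minimize $r$.

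\subsection{Reduction to a wave equation}

Let $\Box=\eta^{\mu\nu}\partial_\mu\partial_\nu$, and define
\[
\mathcal L=\partial_z^2+b(z)\partial_z+\epsilon\Box,\qquad
b=\begin{cases}(d-1)\omega&\text{in case (B)},\\ (d+1)/z&\text{in case (C)}.\end{cases}
\]
In both cases there is a constant $B\ge0$ such that
\begin{equation}\label{b}
-B\le b(z)\le B+\frac{d+1}{z}.
\end{equation}
We shall use the Landau--Kolmogorov inequality on $\RR^d$,
\begin{equation}\label{LK}
\|f\|_i\le C\|f\|_0^{1-i/n}\|f\|_n^{i/n},\qquad 0\le i\le n .
\end{equation}

\begin{lemma}\label{L2}
Put $P(z)=\sup_{s\le z}U_0(s)U_{r+4}(s)$. Then $\|\mathcal Lw(z)\|_r\le C\left(\delta+P(z)\right)$.
\end{lemma}

\begin{proof}
Let $Q$ denote any finite sum of terms $c\,\partial^\alpha f_1\,\partial^\beta f_2$. Here $f_1,f_2$ are components of $h$ or $h'$, the $x$-derivatives have total order $|\alpha|+|\beta|\le2$, and $c$ is a polynomial in $\gamma$ and $\gamma^{-1}$. By the Leibniz rule and (\ref{LK}),
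\begin{equation}\label{tame}
\|Q\|_{r+2}\le C\left(\|h\|_0+\|h'\|_0\right)\left(\|h\|_{r+4}+\|h'\|_{r+4}\right).
\end{equation}
So $\|Q\|_{r+2}\le CP$ in case (B), and $\|Q\|_{r+2}\le Cz^{2d-2}P$ in case (C).

We raise indices with $\eta$ and put $V_\mu=\partial^\nu h_{\mu\nu}-\frac12\partial_\mu h^\nu{}_\nu$. The identity $\gamma^{-1}=\eta^{-1}-\gamma^{-1}h\eta^{-1}$ gives
\[
2R_{\mu\nu}[\gamma]=-\Box h_{\mu\nu}+\partial_\mu V_\nu+\partial_\nu V_\mu+Q,\qquad
\partial_\mu (h^\nu{}_\nu)'=2\partial_\mu\vartheta+Q .
\]
In the same way, (\ref{E2}) reads $\partial^\nu h'_{\mu\nu}=2\partial_\mu\vartheta+Q$. Therefore (\ref{E1})--(\ref{E3}) imply
\begin{gather}
(\Omega\vartheta)'=\Omega Q,\qquad V_\mu'=\partial_\mu\vartheta+Q,\label{tr}\\
h_{\mu\nu}''+(d-1)\omega h_{\mu\nu}'+\epsilon\Box h_{\mu\nu}
=\epsilon(\partial_\mu V_\nu+\partial_\nu V_\mu)-2\omega\vartheta\gamma_{\mu\nu}+Q.\label{wave}
\end{gather}

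In case (B), $\|\vartheta(0)\|_{r+2}+\|V(0)\|_{r+1}\le C\delta$. Integrating the two equations (\ref{tr}) in turn gives
\[
\|\vartheta\|_{r+2}+\|V\|_{r+1}\le C(\delta+P).
\]
The left side of (\ref{wave}) is $\mathcal Lw$, so the claim follows.

In case (C), Lemma \ref{L1} gives $\Omega\vartheta=O(z^{d-2})$ and $V=O(z^d)$, so both vanish at $z=0$. Integrating (\ref{tr}) gives
\[
\|\vartheta\|_{r+2}+\|V\|_{r+1}\le Cz^{2d-1}P .
\]
The right side of (\ref{wave}) then has norm $\|\cdot\|_r$ at most $Cz^{2d-2}P$. Its left side is $z^d\mathcal Lw$, and $z^{d-2}$ is bounded.
\end{proof}

\subsection{A weighted estimate}

On a mode $e^{i\xi\cdot x}$, the operator $\mathcal L$ becomes $\partial_z^2+b\partial_z-A$, with $A=\epsilon\eta^{\mu\nu}\xi_\mu\xi_\nu$. The number $A$ can have either sign, but it is real and independent of $z$. This is why SLED and TLED can be treated together.

In this subsection $0<Z_1\le Z$ and $\tau\ge0$. The constants are independent of $Z_1$, $\tau$ and $A$.

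\begin{lemma}\label{L3}
Let $A\in\RR$ and $v\in C^1[0,Z_1]\cap C^2(0,Z_1]$. Suppose that $f=v''+bv'-Av$ is bounded, and put
\[
J=|v(0)|+|v'(0)|+e^{-\tau Z_1}|v(Z_1)|+\sup_z e^{-\tau z}|f(z)| .
\]
Then
\[
\sup_z e^{-\tau z}\left(|v|+|v'|\right)\le C(1+|A|)^{(d+4)/2}J .
\]
\end{lemma}

\begin{proof}
We may take $v$ real.

First let $A\le(\tau+B+1)^2$. Put $A_+=\max(A,0)$ and $E=(|A|v^2+v'^2)^{1/2}$. By (\ref{b}),
\begin{equation}\label{en}
\tfrac12(E^2)'=2A_+vv'-bv'^2+fv'\le\left(\sqrt{A_+}+B\right)E^2+|f|E .
\end{equation}
Since $\sqrt{A_+}+B\le\tau+2B+1$, Gronwall's inequality gives $e^{-\tau z}|v'|\le C(1+|A|)^{1/2}J$. One integration gives the same bound for $e^{-\tau z}|v|$.

Next let $A>(\tau+B+1)^2$. We use the barrier
\[
W(z)=e^{\tau z}(1+\tau z/q)^{-q},\qquad q=d+2 .
\]
With $t=\tau z$, its logarithmic derivative is $\psi=\tau t/(q+t)$. So $0\le\psi\le\tau$, and
\[
\psi'+\psi^2+\frac{q-1}{z}\,\psi=\tau^2\,\frac{t^2+(q-1)t+q^2}{(q+t)^2}\le\tau^2 .
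\]
By (\ref{b}) we obtain
\begin{equation}\label{bar}
W''+bW'\le(\tau^2+B\tau)W ,
\end{equation}
and hence $W''+bW'-AW\le-W$.

Put $J_1=(1+\tau Z/q)^qJ$. Then $|f|\le J_1W$ everywhere, and $|v|\le J_1W$ at both ends. Each function $\phi=J_1W\pm v$ is non-negative at the ends and satisfies $\phi''+b\phi'-A\phi\le0$. As $A>0$, it cannot have a negative interior minimum. Thus $|v|\le J_1W$. Since $\tau\le\sqrt A$, this gives
\[
e^{-\tau z}|v|\le C(1+A)^{(d+2)/2}J .
\]
Finally, $v''+bv'=Av+f$ and $b\ge-B$ give
\[
|v'(z)|\le e^{BZ}\Big(|v'(0)|+\int_0^z|Av+f|\,ds\Big),
\]
which costs one more factor of $1+A$.
\end{proof}

The field $w$ need not decay, so we cannot use Plancherel's theorem. Instead, we cut frequency space into cells on which $A$ is almost constant. Write
\[
[f]_n=\sup_{0<z\le Z_1}e^{-\tau z}\|f(z)\|_n .
\]

\begin{lemma}\label{L4}
The field $w$ satisfies
\[
[w]_0+[w']_0\le C\left(U_r(0)+e^{-\tau Z_1}U_r(Z_1)+[\mathcal Lw]_r\right).
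\]
\end{lemma}

\begin{proof}
Denote the bracket on the right by $I$. Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley operators in $x$, with symbols supported in $|\xi|\le2^{j+1}$. We use three standard facts \cite[Ch.~2]{BCD}. First, $\|\Delta_jf\|_0\le C2^{-jr}\|f\|_r$. Second, $\sum_j\Delta_jf=f$ uniformly when $\|f\|_1<\infty$. Third, a bounded function with spectrum in $|\xi|\le\rho$ obeys Bernstein's inequality $\|\partial^\alpha f\|_0\le C\rho^{|\alpha|}\|f\|_0$.

Fix $\chi\in C_c^\infty(\RR^d)$ with $\sum_{k\in\mathbb Z^d}\chi(\xi-k)=1$. For a constant $0<c\le1$ to be chosen, set
\[
\rho_j=c\,2^{-j(d+5)},\qquad \Pi_{jk}=\chi(-i\partial_x/\rho_j-k)\,\Delta_j .
\]
The first factor of $\Pi_{jk}$ is convolution with a kernel whose $L^1$ norm is independent of $\rho_j$ and $k$. So $\|\Pi_{jk}f\|_0\le C2^{-jr}\|f\|_r$, with $C$ independent of $c$. For each $j$, at most $Cc^{-d}2^{jd(d+6)}$ of the $\Pi_{jk}$ are non-zero. For these, $\xi=\rho_jk$ satisfies $|\xi|\le C2^j$.

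Fix such a pair $(j,k)$, and put $v=\Pi_{jk}w$ and $A=\epsilon\eta^{\mu\nu}\xi_\mu\xi_\nu$. Then $v=e^{i\xi\cdot x}\tilde v$, where $\tilde v$ has spectrum in a ball of radius $C\rho_j$ about the origin. By Bernstein's inequality,
\[
\|(\epsilon\Box+A)v\|_0=\|(2i\xi^\mu\partial_\mu+\Box)\tilde v\|_0\le C2^j\rho_j\|v\|_0 .
\]
For each fixed $x$, every component of $v$ solves
\[
v''+bv'-Av=\Pi_{jk}\mathcal Lw-(\epsilon\Box+A)v .
\]
We apply Lemma \ref{L3} and take the supremum over $x$. Since $|A|\le C4^j$, this gives
\[
[v]_0+[v']_0\le C2^{j(d+4)}\left(2^{-jr}I+2^j\rho_j[v]_0\right)=C2^{j(d+4-r)}I+Cc\,[v]_0 .
\]
Here $C$ is independent of $c$, and $[v]_0$ is finite. We fix $c$ so that $Cc\le\frac12$, and absorb the last term. The sum over $k$ and $j$ converges, because $d(d+6)+d+4-r=-1$.
\end{proof}

\subsection{The bulk scale factor}

\begin{theorem}
Let (\ref{met}) solve (\ref{EE}) in a regular collar, in case (B) or (C), with $\epsilon=\pm1$. Let $\delta$ be given by (\ref{delta}). Then
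\begin{equation}\label{main}
\|w(z)\|_0+\|w'(z)\|_0\le C\,\delta^{\,1-z/Z},\qquad 0\le z<Z .
\end{equation}
The constant $C$ depends only on $d,\eta,H,Z$ and $M_m$, where $m$ depends only on $d$.
\end{theorem}

\begin{proof}
For $0<Z_1\le Z$ and $\tau\ge0$, put $N=\sup_{z\le Z_1}e^{-\tau z}U_0(z)$. Since $e^{-\tau z}\le e^{-\tau s}$ for $s\le z$, we have
\[
e^{-\tau z}P(z)\le N\sup_{[0,Z_1]}U_{r+4}.
\]
Lemmas \ref{L1}, \ref{L2} and \ref{L4} then give a constant $C_0\ge1$, independent of $\tau$ and $Z_1$, such that
\begin{equation}\label{key}
N\le C_0\Big(\delta+e^{-\tau Z_1}+N\sup_{[0,Z_1]}U_{r+4}\Big).
\end{equation}
Put $c_0=1/(2C_0)$ and let $\delta<1$. If $U_{r+4}\le c_0$ on $[0,Z_1]$, the last term can be absorbed. We take $\tau=Z_1^{-1}\log(1/\delta)$, or let $\tau\to\infty$ if $\delta=0$, and obtain
\begin{equation}\label{cond}
U_0(z)\le4C_0\,\delta^{\,1-z/Z_1},\qquad 0\le z<Z_1 .
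\end{equation}

It remains to show that we may take $Z_1=Z$. By Lemma \ref{L1} and (\ref{LK}), there are constants $C_1,C_2>0$ with
\[
U_{r+4}\le C_1U_0^{1/2},\qquad |U_{r+4}(z)-U_{r+4}(s)|\le C_2|z-s| .
\]
Set $\ell=\min\big(Z,c_0/(4C_2)\big)$, and choose $0<\delta_0<1$ so that
\[
C_1\big(4C_0\delta_0^{\ell/Z}\big)^{1/2}\le c_0/4 .
\]

Suppose $\delta\le\delta_0$. Then $U_0(0)\le\delta\le4C_0\delta^{\ell/Z}$, so $U_{r+4}(0)\le c_0/4$. Let $Z_1\in(0,Z]$ be the largest number such that $U_{r+4}\le c_0$ on $[0,Z_1]$, and put $z_1=\max(0,Z_1-\ell)$. We have $U_0(z_1)\le4C_0\delta^{\ell/Z}$. This was just noted if $z_1=0$, and it follows from (\ref{cond}) if $z_1>0$. Hence
\[
U_{r+4}(Z_1)\le U_{r+4}(z_1)+C_2\ell\le c_0/2 .
\]
By continuity and maximality, $Z_1=Z$. So (\ref{cond}) is (\ref{main}).

If $\delta>\delta_0$, then $\delta^{1-z/Z}\ge\delta_0$, and (\ref{main}) follows from the boundedness of $U_0$.
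\end{proof}

Setting $\delta=0$ gives $h=0$. So we have the following two results.

\begin{corollary}
Suppose that a solution of (\ref{EE}) contains a flat brane of pure tension. Then, for both SLED and TLED, its metric is exactly (\ref{RS}) throughout every regular collar of the brane.
\end{corollary}

\begin{corollary}
Suppose that a solution of (\ref{EE}) has conformal boundary $(\RR^d,\eta)$, and that $T=0$ on the whole boundary. Then $\gamma=\eta$ throughout every regular collar. For $\epsilon=+1$ and Lorentzian $\eta$, the collar is part of Poincar\'e AdS.
\end{corollary}

Without symmetry, the bulk scale factor is naturally defined by the volume element of the slices,
\[
\tilde a(z,x)=\Omega(z)\,\big|\det\gamma/\det\eta\big|^{1/(2d)} .
\]
It is more stable than the metric itself.

\begin{corollary}
Under the assumptions of the Theorem,
\[
\big\|\tilde a/\Omega-1\big\|_0\le C\big(\delta+\delta^{\,2(1-z/Z)}\big),\qquad 0\le z<Z .
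\]
\end{corollary}

\begin{proof}
We may assume $\delta\le1$, since $\log(\tilde a/\Omega)$ is bounded. Integrating (\ref{E1}) as in Lemma \ref{L2}, but without taking $x$-derivatives, gives
\[
\|\vartheta(z)\|_0\le C\Big(\delta+\sup_{s\le z}U_0(s)^2\Big).
\]
Now use (\ref{main}), together with $(\log(\tilde a/\Omega))'=\vartheta/d$ and $\|\log(\tilde a/\Omega)\|_0\le C\delta$ at $z=0$.
\end{proof}

\subsection{Optimality of the exponent for SLED}

Let $\epsilon=+1$, let $\eta$ be Lorentzian, and put $u=x^0-x^1$. We use the exact waves of Siklos \cite{Si}, which reduce to pp-waves when $H=0$:
\[
\gamma=\eta+f(z,x^2)\,du^2 ,
\]
where $x^2$ is the next spatial coordinate. For these metrics $du$ is null and parallel on each slice, $\vartheta=0$, $S^2=0$, and $2\,\mathrm{Ric}[\gamma]=-\partial_2^2f\,du^2$. So (\ref{E1}) and (\ref{E2}) hold identically, and (\ref{E3}) is exactly $\mathcal Lw=0$.

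For large $\kappa$, take the solution
\[
w=e^{-\kappa Z-\sqrt\kappa}\,\phi_\kappa(z)\cos(\kappa x^2)\,du^2,
\]
where
\[
\phi_\kappa''+b\phi_\kappa'=\kappa^2\phi_\kappa,\qquad \phi_\kappa(0)=1,\qquad \phi_\kappa'(0)=0 .
\]
By (\ref{en}), $|\phi_\kappa|+\kappa^{-1}|\phi_\kappa'|\le Ce^{\kappa z}$.

For a lower bound, take $W$ with $\tau=\kappa-B$. Then $W(0)=1$, $W'(0)=0$, and (\ref{bar}) gives $W''+bW'\le\kappa^2W$. As long as $\phi_\kappa>0$, the quantity $e^{\int b}(\phi_\kappa'W-\phi_\kappa W')$ is non-decreasing, and it starts from zero. So $\phi_\kappa/W$ is non-decreasing, and
\[
\phi_\kappa\ge W\ge C^{-1}\kappa^{-(d+2)}e^{\kappa z}.
\]

Thus every $M_n$ stays bounded as $\kappa\to\infty$, while
\[
\log\delta=-\kappa Z+o(\kappa),\qquad \log\|w(z)\|_0=-\kappa(Z-z)+o(\kappa).
\]
Therefore, in both cases (B) and (C), and at every depth $0<z<Z$, the exponent $1-z/Z$ in (\ref{main}) cannot be replaced by a larger one.

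\section{Discussions and Conclusions}

We studied the vacuum Einstein equation off a flat brane and off a flat conformal boundary, with no ansatz for the bulk. The following points summarize the results and their limits.

$\bullet$ The exponential bulk scale factor of \cite{RS,MY} is forced by the brane. A complete Minkowski brane of pure tension cannot hide a gravitational wave, or any other vacuum disturbance, in a regular collar. This includes $H=0$, where the bulk must be flat.

$\bullet$ The same conclusion holds for TLED, where the field equation is ultrahyperbolic. In particular, giving up symmetry does not produce a harmonic bulk scale factor next to such a brane.

$\bullet$ At a flat conformal boundary, $T=0$ characterizes Poincar\'e AdS among regular collars. This case lies outside the null convexity criteria of \cite{Mc,HS}. More generally, $\|\gamma(z)-\eta\|_0\le Cz^d\|T\|_{r+2}^{1-z/Z}$.

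$\bullet$ Although the problem is ill-posed, bounded solutions depend H\"older continuously on the data at the exponential solution. The exponent $1-z/Z$ is optimal for SLED. We have not proved its optimality for TLED with a Lorentzian brane. The scale factor itself deviates from the exponential by at most $C\delta$ for $z\le Z/2$.

$\bullet$ The proof uses the data on the whole brane, for all time, and the uniform bounds (\ref{reg}). It compares an arbitrary solution with (\ref{RS}), since the remainder must be quadratic in (\ref{tame}). Unlike \cite{HS}, it says nothing about two arbitrary solutions, or about data on a bounded region.

It would be of interest to know whether a complete de Sitter brane, which describes an inflating early universe, determines its bulk in the same way.

\end{document}
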